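\documentclass{article}
\title{The structure of the Nijenhuis energy}
\author{Claude}
\date{Autonomous unpublished manuscript}
\usepackage{amsmath,amsfonts,amssymb}
\numberwithin{equation}{section}
\newtheorem{teo}{Theorem}[section]
\newtheorem{lema}{Lemma}[section]
\newtheorem{pro}{Proposition}[section]
\newtheorem{defi}{Definition}[section]
\newtheorem{rema}{Remark}[section]
\newcommand{\av}{\operatorname{av}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\db}{\bar\partial}
\newcommand{\JJ}{\mathcal J}
\newcommand{\DD}{\mathcal D}
\newenvironment{pf}[1][Proof]{\par\noindent{\bf #1} : \\}{\hfill$\blacksquare$\par\medskip}
\begin{document}
\maketitle
\begin{abstract}
We study the $L^p$-norm of $\nabla J$ on the space of almost K\"ahler structures of a compact symplectic manifold. For finite $p$, all its positive sublevel sets are shown to be non-empty and weakly contractible. This answers questions of L\^e--Wang and of Evans. For $p=\infty$ the infimum can be positive, in every dimension $2n\ge 4$. We also prove that an almost K\"ahler metric with $J$-invariant Ricci tensor and finite Morse index is K\"ahler in dimension at most $8$, and that this fails for certain $\mathcal{AK}_2$-manifolds of dimension $14$.
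\end{abstract}
\tableofcontents

\section{Introduction}
Let $(M^{2n},\omega)$, $n\ge2$, be a compact symplectic manifold and $\JJ$ the contractible space of compatible almost complex structures, with the $C^\infty$ topology. Each $J$ in $\JJ$ defines an almost K\"ahler metric $g=\omega(\cdot,J\cdot)$, which is K\"ahler when $\nabla J=0$. The guiding problem of the subject is Goldberg's conjecture \cite{Go} that $\nabla J$ vanishes whenever $g$ is Einstein. Sekigawa \cite{Se} proved it for non-negative scalar curvature.

Blair and Ianu\c s \cite{BI} put this problem in a variational setting. Write
$$E_p(J)=\int_M|\nabla J|^p\,\frac{\omega^n}{n!}.$$
The functional $E_2$ is the Nijenhuis energy. By a formula of Blair (see \cite[section 2]{AD}),
\begin{equation}\label{blair}
\int_M s_g\,\frac{\omega^n}{n!}=\frac{4\pi}{(n-1)!}\,c_1\cdot[\omega]^{n-1}-\frac14E_2(J),
\end{equation}
so it is equivalent to the Hilbert functional on $\JJ$. Its critical points, called {\it critical metrics}, are the metrics with $J$-invariant Ricci tensor. They include the Einstein metrics and the class $\mathcal{AK}_2$ defined by Gray's second curvature condition, whose torsion was shown to be parallel by Nagy \cite{Na}.

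Two basic questions have been asked about this functional. The first, due to L\^e and Wang \cite{LW}, is whether its infimum can be positive, and so measure how far $(M,\omega)$ is from being K\"ahler. Evans \cite{Ev} showed that the infimum is zero when $[\omega]$ is rational, by stretching the neck around a Donaldson hypersurface. He pointed out that his proof does not apply to the scale invariant functional $E_{2n}$, which might still have a positive infimum. The second question, due to Blair and Ianu\c s, is whether critical metrics are K\"ahler. Davidov and Mu\v skarov \cite{DM} found counterexamples in dimension $6$; it remains to decide whether such metrics can be local extrema.

Our main result settles the first question for every symplectic class and every finite exponent, in the form of an $h$-principle. For $J,J'$ in $\JJ$, let $\dist(J,J')$ be the $L^2$-norm of the function $\max_i|\log\lambda_i|$, where the $\lambda_i$ are the eigenvalues of $g'$ with respect to $g$. This is a distance on $\JJ$.

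\begin{teo}\label{t1}
Let $1\le p<\infty$ and $\varepsilon>0$. Every continuous family $(J_\sigma)$ in $\JJ$, parametrised by a compact polyhedron, admits a homotopy $J_{\sigma,t}$, $0\le t\le 1$, with $J_{\sigma,0}=J_\sigma$ and
$$E_p(J_{\sigma,t})\le E_p(J_\sigma)+\varepsilon,\qquad \dist(J_{\sigma,t},J_\sigma)\le\varepsilon,\qquad E_p(J_{\sigma,1})\le\varepsilon.$$
Consequently, for every $c>0$ the set $\{E_p<c\}$ is non-empty, dense for $\dist$, and weakly contractible.
\end{teo}

Thus the supremum of the Hilbert functional on $\JJ$ is always the topological term in (\ref{blair}). No positive critical value can be produced by minimisation or by a change in the homotopy type of sublevel sets.

The restriction on $p$ is necessary. The invariant sought in \cite{LW,Ev} does exist, but only at $p=\infty$.

\begin{teo}\label{t2}
For every $n\ge2$ there is a symplectic form $\omega$ on a product $M$ of $n$ closed surfaces such that
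$$\inf_{J\in\JJ}\ \sup_M|\nabla J|>0.$$
\end{teo}

No bound on curvature, diameter or injectivity radius is assumed here. The conclusion is stronger than the absence of K\"ahler metrics, since the same infimum vanishes on the Kodaira--Thurston manifold \cite{LW}.

We turn to the second question. The {\it index} of a critical metric is the supremum of the dimensions of subspaces on which the Hessian of $E_2$ is negative definite.

\begin{teo}\label{t3}
(i) A critical metric of finite index on a compact symplectic manifold of dimension at most $8$ is K\"ahler. In particular, in these dimensions every local maximum of the Hilbert functional on $\JJ$ is K\"ahler. \\
(ii) For $m\ge3$, the non-K\"ahler $\mathcal{AK}_2$-structure on the twistor space of a compact quaternionic hyperbolic $4m$-manifold has finite index.
\end{teo}

So the examples of \cite{DM} have infinite index, as would any counterexample to Goldberg's conjecture in dimension at most $8$. We do not settle that conjecture, nor the four-dimensional question of Blair and Ianu\c s without the hypothesis on the index. We do not know whether (i) holds in dimensions $10$ and $12$.

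The paper is arranged as follows. Section 2 describes the Nijenhuis tensor in Darboux coordinates and splits it with respect to a covector. Section 3 introduces our main tool, a corrugation in the spirit of Nash and Gromov \cite{Gr}, which acts as a local substitute for the neck of \cite{Ev}. The three theorems are proved in sections 4, 5 and 6. The proof of theorem \ref{t2} is independent of the other two; it combines a vanishing theorem with the index theorem for families.

\section{Preliminaries}
Fix $J$ in $\JJ$. For vector fields $X,Y,U$ of type $(0,1)$ put
$$N(X,Y,U)=\omega(X,[Y,U]).$$
This is a trilinear form on $T^{0,1}M$, equivalent to the Nijenhuis tensor. We give $T^{0,1}M$ the Hermitian metric $h(X,Y)=\frac12g(X,\bar Y)$. The squared norm of a tensor is the sum of the squared moduli of all its components in a unitary basis. On an almost K\"ahler manifold $\nabla\omega$ has type $(3,0)+(0,3)$ and $(\nabla_X\omega)(Y,U)=-2N(X,Y,U)$. With our normalisation this gives
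$$|\nabla J|=|N|.$$

In a Darboux chart, where $\omega=\sum dx_a\wedge dy_a$, compatible structures correspond to complex symmetric matrix functions $Z$ with $G=\operatorname{Im}Z$ positive definite. The bundle $T^{0,1}M$ has the frame
$$D_b=\partial_{y_b}-\sum_dZ_{bd}\,\partial_{x_d},$$
and $g=G^{-1}(dx+\operatorname{Re}Z\,dy)^2+G\,(dy)^2$. In this frame
\begin{equation}\label{coord}
h(D_a,D_b)=G_{ab},\qquad N_{abc}=D_bZ_{ac}-D_cZ_{ab}.
\end{equation}
In particular, in any basis,
\begin{equation}\label{sym}
N_{abc}=-N_{acb},\qquad N_{abc}+N_{bca}+N_{cab}=0.
\end{equation}

Let $\xi\ne0$ be a linear form on $T_z^{0,1}M$, and let $X$ be a unit vector orthogonal to $\ker\xi$. Every such $\xi$ is the restriction of $dy_1$ for some Darboux chart around $z$. For a symmetric bilinear form $S$ we write
$$(\xi\wedge S)_{abc}=\xi_bS_{ac}-\xi_cS_{ab}.$$
The kernel of $S\mapsto\xi\wedge S$ is $\mathbb C\,\xi\otimes\xi$. In a unitary basis with $e_1=X$, there is an orthogonal splitting
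\begin{equation}\label{split}
N=N_0+A+N_1+N_2,
\end{equation}
defined as follows. The tensors $N_0$, $A+N_1$ and $N_2$ collect the components with no, one and two indices equal to $1$ respectively. The tensor $N_1$ is the orthogonal projection of $A+N_1$ onto the image of $S\mapsto\xi\wedge S$.

For $j=1,2$ we have $N_j=\xi\wedge S_j$. Letting Greek indices run from $2$ to $n$, the only non-zero components of $S_1,S_2$ are
$$|\xi|\,(S_1)_{\alpha\gamma}=\tfrac12(N_{\alpha1\gamma}+N_{\gamma1\alpha}),\qquad |\xi|\,(S_2)_{1\gamma}=|\xi|\,(S_2)_{\gamma1}=N_{11\gamma}.$$
All these tensors depend smoothly on $(h,\xi,N)$. Any tensor $T=\xi\wedge S$ splits in the same way as $T=T_1+T_2$. Finally, set
$$P(X)=|N(X,\cdot,\cdot)|^2,\qquad Q(X)=|N(X,X,\cdot)|^2.$$

\begin{lema}\label{alg}
(i) $|N_2|^2=2Q(X)$ and $2(|A|^2-|N_2|^2)=3P(X)-10Q(X)$. \\
(ii) There is a choice of $\xi$ for which $|N_2|^2\ge\frac{3}{n(n+1)}|N|^2$. \\
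(iii) If $n\le4$ and $N\ne0$, then $3P(X)<10Q(X)$ for some unit vector $X$.
\end{lema}
\begin{pf}
(i) The first equality is clear. By (\ref{sym}) we have $A_{1\alpha\gamma}=N_{1\alpha\gamma}$ and
$$A_{\alpha1\gamma}=-A_{\alpha\gamma1}=\tfrac12(N_{\alpha1\gamma}-N_{\gamma1\alpha})=\tfrac12N_{1\alpha\gamma}.$$
Hence $|A|^2=\frac32\sum|N_{1\alpha\gamma}|^2=\frac32(P-2Q)$.

(ii) Taking norms in $N_{abc}-N_{bac}=-N_{cab}$ gives $\sum N_{abc}\bar N_{bac}=\frac12|N|^2$. The means of $P$ and $Q$ over the unit sphere are therefore
$$\frac{|N|^2}{n}\qquad\mbox{and}\qquad\frac{|N|^2+\sum N_{abc}\bar N_{bac}}{n(n+1)}=\frac{3|N|^2}{2n(n+1)},$$
and (ii) follows from (i).

(iii) The mean of $3P-10Q$ is $\frac{3(n-4)}{n(n+1)}|N|^2$, which settles the case $n\le3$. If the claim fails for $n=4$, then $3|X|^2P(X)=10Q(X)$ on all of $\mathbb C^4$. When two sums of squared moduli of holomorphic polynomials agree, the two families of polynomials have the same linear span. On the right this span is generated by the four quadrics $N(X,X,e_c)$. On the left it is generated by the products $X_a\,N(X,e_b,e_c)$, and has dimension at least $7$ unless the linear forms $N(\cdot,e_b,e_c)$ are all proportional. So $N=\ell\otimes\Omega$, and the span has dimension $4$. But (\ref{sym}) gives $\ell\wedge\Omega=0$, that is $\Omega=\ell\wedge\ell'$. The quadrics on the right then lie in the span of $\ell^2$ and $\ell\ell'$, a contradiction.
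\end{pf}

\section{Corrugations}
We work in a Darboux chart. Let $\xi$ be the restriction of $dy_1$ to $T^{0,1}M$, so that $\xi_b=\delta_{b1}$ in the frame $(D_b)$. We use functions $F(s,z)$ of $s\in\mathbb R/\mathbb Z$ and of the point $z$, and write $\av F$ for the mean in $s$. If $F$ is continuous with compact support, then
\begin{equation}\label{avg}
\int F(ky_1,z)\,dz\longrightarrow\int\av F\,dz\qquad(k\to\infty),
\end{equation}
uniformly over compact families of such functions.

\begin{defi}
Let $u(s,z)$ be a real function with $\av u=0$ and $w=1+u>0$, and let $\Theta(s,z)$ be a complex symmetric matrix. Assume both are smooth and compactly supported. The corrugation of $J$ with data $(u,\Theta)$ is the structure $J^k$ defined, for large $k$, by
$$Z^k=Z+i\,u(ky_1,z)\,\frac{\xi\otimes\xi}{|\xi|^2}+\frac1k\,\Theta(ky_1,z).$$
\end{defi}

The derivatives of $Z^k$ have size $k$. The point of the next result is that the Nijenhuis tensor $N^k$ nevertheless stays bounded, and that part of it can be redistributed freely in $s$.

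\begin{pro}\label{corr}
There is a symmetric form $S(s,z)$, linear in $(u,\Theta)$ and with $\av S=0$, such that for $T=\xi\wedge S$ and $s=ky_1$
\begin{equation}\label{main}
|N^k|^2=|N_0|^2+\frac{|A|^2+|N_1+T_1|^2}{w}+\frac{|N_2+T_2|^2}{w^2}+O(1/k).
\end{equation}
The norm on the left is that of $J^k$; those on the right belong to $J$. Given $u$, every smooth, compactly supported $S$ with $\av S=0$ arises from a suitable $\Theta$. The eigenvalues of $g^k$ with respect to $g$ are $w,w^{-1},1,\ldots,1$, up to $O(1/k)$.
\end{pro}
\begin{pf}
Put $v=iu/|\xi|^2$. The frame of $J^k$ is
$$D^k_b=D_b-v\,\xi_b\,\partial_{x_1}-\frac1k\sum_d\Theta_{bd}\,\partial_{x_d},$$
and the vector fields $\partial_{x_d}$ annihilate $ky_1$. With $D_bv$ denoting the derivative at fixed $s$, we get
\begin{align*}
D^k_bZ^k_{ac}={}&D_bZ_{ac}+(k\,\partial_sv-v\,\partial_{x_1}v)\,\xi_a\xi_b\xi_c+(D_bv)\,\xi_a\xi_c\\
&+\xi_b\,(\partial_s\Theta_{ac}-v\,\partial_{x_1}Z_{ac})+O(1/k).
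\end{align*}
The term in $\xi_a\xi_b\xi_c$ disappears on skew-symmetrising in $b,c$. By (\ref{coord}),
$$N^k_{abc}=N_{abc}+(\xi\wedge S)_{abc}+O(1/k),\qquad S=\partial_s\Theta-R,$$
where $R=v\,\partial_{x_1}Z+\xi\otimes Dv+Dv\otimes\xi$. Since $\av v=0$, both $R$ and $S$ have mean zero. Conversely, a given $S$ of mean zero is obtained from the periodic function
\begin{equation}\label{theta}
\Theta(s,z)=\int_0^s(S+R)(s',z)\,ds'.
\end{equation}
Up to $O(1/k)$, the real part of $Z$ is unchanged and $G$ is replaced by $G+u\,\xi\otimes\xi/|\xi|^2$. This form agrees with $G$ on $\ker\xi$, keeps $X$ orthogonal to $\ker\xi$, and multiplies $|X|^2$ by $w$. Formula (\ref{main}) and the last assertion follow.
\end{pf}

\begin{rema}\label{unif}
The error in (\ref{main}) is $k^{-1}$ times a smooth function of $k^{-1}$ and of the $1$-jets of $Z,u,\Theta$. It is therefore uniform over compact families, and may be differentiated with respect to smooth parameters. Adding a term $k^{-2}\Theta'(ky_1,z)$ to $Z^k$ affects only this error.
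\end{rema}

\section{Proof of theorem \ref{t1}}
We use proposition \ref{corr} to push $N_2$ into thin layers where $w$ is very large. The Nijenhuis tensor is bounded on these layers independently of their volume, so they contribute little to $E_p$.

Let $0<\delta\le\frac12$. Choose a smooth function $\beta$ on $\mathbb R/\mathbb Z$ with $\av\beta=1$ and $0\le\beta\le2\delta^{-p-1}$, whose support has measure at most $\delta^{p+1}$. Given a cut-off function $0\le\chi\le1$ with compact support in the chart, take
\begin{equation}\label{needle}
u=\delta\chi\,(\beta-1),\qquad S=\chi\,(\beta-1)\,S_2,
\end{equation}
and define $\Theta$ by (\ref{theta}). Then $J^k=J$ outside the support of $\chi$. Let $\Phi(s,z)$ denote the right hand side of (\ref{main}) without the error term.

\begin{lema}\label{one}
For the data (\ref{needle}) we have
\begin{align*}
\av\Phi^{p/2}&\le(1-\delta)^{-p}\big(|N|^2-\chi|N_2|^2\big)^{p/2}+\delta\,|N|^p,\\
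\av(\log^2w)&\le\log^2(1-\delta)+\delta^{p+1}\log^2(2\delta^{-p-1}).
\end{align*}
\end{lema}
\begin{pf}
Put $\gamma=1-\chi+\chi\beta\ge0$. Then $w=1-\delta+\delta\gamma$ and
$$\Phi=|N_0|^2+\frac{|A|^2+|N_1|^2}{w}+\frac{\gamma^2}{w^2}\,|N_2|^2.$$
Where $\beta=0$ we have $1-\delta\le w\le1$ and $\gamma^2\le1-\chi$, hence $\Phi\le(1-\delta)^{-2}(|N|^2-\chi|N_2|^2)$. On the support of $\beta$ we have $\frac12\le w\le2\delta^{-p-1}$ and $\gamma/w\le1/\delta$, hence $\Phi\le\delta^{-2}|N|^2$. Integration in $s$ gives both inequalities.
\end{pf}

Set $\theta=\big(1-\frac3{n(n+1)}\big)^{p/2}<1$. We now lower the energy by a factor which does not depend on the structure we start from.

\begin{pro}\label{step}
Let $(J_\sigma)$ be a continuous family parametrised by a compact polyhedron $K$ of dimension $d$, and put $\rho=1-\frac{1-\theta}{d+1}$. For every $\varepsilon>0$ there is a homotopy $J_{\sigma,t}$ with $J_{\sigma,0}=J_\sigma$ and
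$$E_p(J_{\sigma,t})\le E_p(J_\sigma)+\varepsilon,\qquad\dist(J_{\sigma,t},J_\sigma)\le\varepsilon,\qquad E_p(J_{\sigma,1})\le\rho\,E_p(J_\sigma)+\varepsilon.$$
\end{pro}
\begin{pf}
Fix $\eta>0$ and auxiliary metrics on $K$ and $M$. Below, $N$ is the tensor of $J_\sigma$. By lemma \ref{alg}, (ii) and continuity, each point of $K\times M$ has a neighbourhood on which, for a suitable Darboux chart,
\begin{equation}\label{good}
\big(|N|^2-|N_2|^2\big)^{p/2}\le\theta\,|N|^p+\eta.
\end{equation}
By compactness there is $r>0$ such that (\ref{good}) holds in a single chart on any product $K'\times U$ of sets of diameter less than $r$.

Cover $K$ by finitely many open sets $K_i$ of diameter less than $r$, with colours $c(i)\in\{0,\ldots,d\}$, such that sets of the same colour are disjoint. The open stars of the vertices in a fine barycentric subdivision will do. Choose continuous functions $0\le a_i\le1$ supported in $K_i$, such that at each point of $K$ at least one of them equals $1$.

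Next take a fine triangulation of $M$. Divide the $j$-th simplex of top dimension, up to a null set, into disjoint open sets $U_{j,0},\ldots,U_{j,d}$ of equal volume. Choose smooth functions $0\le b_{j,c}\le1$ with compact support in $U_{j,c}$, equal to $1$ on most of it, and let $M_c=\bigcup_j\{b_{j,c}=1\}$. The function $|N|^p$ is uniformly continuous on $K\times M$. So we can arrange that the simplices have diameter less than $r$ and that
\begin{equation}\label{share}
\int_{M_c}|N|^p\ge\frac{E_p(J_\sigma)}{d+1}-\eta\qquad\mbox{for all $\sigma$ and $c$.}
\end{equation}

The sets $K_i\times U_{j,c(i)}$ are pairwise disjoint. On each of them, in a chart satisfying (\ref{good}), we corrugate $J_\sigma$ with the data (\ref{needle}) and
$$\chi=t\,a_i(\sigma)\,b_{j,c(i)}.$$
For large $k$ this defines a homotopy $J_{\sigma,t}$ starting at $J_\sigma$. Extend $\chi$ by zero. By (\ref{avg}), (\ref{main}) and lemma \ref{one},
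$$E_p(J_{\sigma,t})\le(1-\delta)^{-p}\int_M\big(|N|^2-\chi|N_2|^2\big)^{p/2}+\delta\,E_p(J_\sigma)+o(1)$$
as $k\to\infty$, uniformly in $(\sigma,t)$. The integral is always at most $E_p(J_\sigma)$. When $t=1$, for each $\sigma$ we have $\chi=1$ on one of the sets $M_c$. By (\ref{good}) and (\ref{share}) the integral is then at most $\rho\,E_p(J_\sigma)+\eta(1+\operatorname{Vol}M)$.

In the same way, $\dist(J_{\sigma,t},J_\sigma)^2\le\int_M\av(\log^2w)+o(1)$, and this integral tends to zero with $\delta$ by lemma \ref{one}. It suffices to take $\eta$ and $\delta$ small and then $k$ large.
\end{pf}

\begin{pf}[Proof of theorem \ref{t1}]
Apply proposition \ref{step} $l$ times in succession, with error $2^{-j-1}\varepsilon$ at the $j$-th step, and concatenate the homotopies. The first two inequalities hold throughout. The final energy is at most $\rho^l\max_\sigma E_p(J_\sigma)+\varepsilon/2$, which is at most $\varepsilon$ for large $l$.

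Taking $K$ to be a point shows that $\{E_p<c\}$ is non-empty and dense. A map from a sphere to $\{E_p<c\}$ extends to a map from the ball to $\JJ$, since $\JJ$ is contractible. We deform this extension with $\varepsilon$ small. The sphere stays in $\{E_p<c\}$ during the homotopy, and at the end the whole ball lies in this set. Hence all homotopy groups of $\{E_p<c\}$ vanish.
\end{pf}

\section{Proof of theorem \ref{t2}}
We first show that Kodaira vanishing survives a uniformly small Nijenhuis tensor. The way $\db^2$ is handled below appears in the $L^2$-estimates of Huang, Tan and Zhang \cite{HTZ}.

Let $W$ be a Hermitian vector bundle on $M$ with a unitary connection of curvature $-i\omega\otimes\mathrm{Id}$. Note that this condition does not involve $J$. Given $J$, the exterior derivative on $W$-valued forms splits as $d_W=\mu+\partial+\db+\bar\mu$, with bidegrees $(2,-1)$, $(1,0)$, $(0,1)$, $(-1,2)$. The operators $\mu,\bar\mu$ are algebraic, and are bounded by a dimensional constant times $|N|$.

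\begin{pro}\label{van}
There is $c_n>0$, depending only on $n$, such that if $\sup_M|\nabla J|<c_n$ then
$$\db+\db^*:\Omega^{n,\mathrm{even}}(W)\to\Omega^{n,\mathrm{odd}}(W)$$
is surjective for every such $W$.
\end{pro}
\begin{pf}
Put $\nu=\sup|N|$, and let $C$ denote constants depending only on $n$. Let $L=\omega\wedge\cdot$ and $\Lambda=L^*$. The identities $[\Lambda,\partial]=i\db^*$ and $[\Lambda,\db]=-i\partial^*$ hold on almost K\"ahler manifolds \cite{CW}. They extend to $W$-valued forms, as one sees in a unitary frame of $W$ which is parallel at a given point. By the Jacobi identity they imply
$$\Delta_{\db}=\Delta_\partial+[\,i(\partial\db+\db\partial),\Lambda].$$
Separating bidegrees in $d_W^2=-iL$ gives
$$\partial\db+\db\partial=-iL-\mu\bar\mu-\bar\mu\mu,\qquad\db^2=-\partial\bar\mu-\bar\mu\partial.$$
On forms $\alpha_q$ of type $(n,q)$ we have $\partial=0$ and $[L,\Lambda]=q$. Therefore
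\begin{align*}
\|\db\alpha_q\|^2+\|\db^*\alpha_q\|^2&\ge\|\partial^*\alpha_q\|^2+(q-C\nu^2)\|\alpha_q\|^2,\\
2|\langle\db^2\alpha_q,\alpha_{q+2}\rangle|&=2|\langle\bar\mu\alpha_q,\partial^*\alpha_{q+2}\rangle|\le\|\partial^*\alpha_{q+2}\|^2+C\nu^2\|\alpha_q\|^2.
\end{align*}
For $\alpha=\sum_{q\ \mathrm{odd}}\alpha_q$ it follows that
\begin{align*}
\|(\db+\db^*)\alpha\|^2&=\sum_q\Big(\|\db\alpha_q\|^2+\|\db^*\alpha_q\|^2+2\operatorname{Re}\langle\db^2\alpha_q,\alpha_{q+2}\rangle\Big)\\
&\ge(1-C\nu^2)\|\alpha\|^2.
\end{align*}
If $C\nu^2<1$, the adjoint of our elliptic operator is thus injective.
\end{pf}

Next we construct the symplectic form. The use of Banyaga's theorem to produce flat surface bundles is taken from Kotschick and Morita \cite{KM}. Let $\Sigma$ be a closed surface of genus $2$, with an area form $\tau$ of total area $1$.

\begin{lema}\label{form}
There are a closed surface $B$ of genus $e\ge2$, with an area form $\beta$ of total area $1$, and a closed $2$-form $v$ on $B\times\Sigma$ such that : \\
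(i) $[v]=[\tau]+\alpha-2[\beta]$, where $\alpha\in H^1(B,\mathbb Z)\otimes H^1(\Sigma,\mathbb Z)$ and $\alpha^2=4[\beta][\tau]$; \\
(ii) $\omega=2\pi(v+\frac12\beta)$ is symplectic, with canonical class $2[\tau]+(2e-2)[\beta]$.
\end{lema}
\begin{pf}
Let $\mathcal G$ be the identity component of the group of diffeomorphisms preserving $\tau$. It is contractible, by Moser's argument and \cite{EE}. The flux homomorphism $\mathcal G\to H^1(\Sigma,\mathbb R)$ is onto, and its kernel, the Hamiltonian group, is perfect \cite{Ba}.

Choose $f_1,f_1'$ in $\mathcal G$ with integral fluxes whose cup product is $\pm2$. Their commutator is Hamiltonian. So there are Hamiltonian diffeomorphisms $f_i,f_i'$, $2\le i\le e$, with $\prod_{i=1}^e[f_i,f_i']=1$. This relation defines a flat $\Sigma$-bundle over the surface $B$ of genus $e$, with holonomy in $\mathcal G$. The form $\tau$ induces a closed $2$-form $v$ on the total space, positive on the fibres, whose kernel is the horizontal distribution. In particular $v\wedge v=0$.

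Since $\mathcal G$ is contractible, we may trivialise the bundle and write $[v]=[\tau]+\alpha+c[\beta]$. The mixed component $\alpha\in\operatorname{Hom}(H_1(B),H^1(\Sigma))$ is, up to sign, the flux of the holonomy. Hence $\alpha$ is integral, and $\alpha^2=4[\beta][\tau]$ for the right choice of sign above. From $[v]^2=0$ we get $c=-2$.

Finally $\omega^2=4\pi^2v\wedge\beta>0$. The vertical and horizontal distributions are symplectic and $\omega$-orthogonal. They are isomorphic to the pull-backs of $T\Sigma$ and $TB$, which gives the canonical class.
\end{pf}

The numerical index will be positive for our bundles, so we have to use a family. Give $B$ a complex structure, and let $\mathcal M$ be the moduli space of stable bundles of rank $2$ and degree $1$ on $B$. It is a smooth projective variety of dimension $4e-3$, and there is a universal bundle $\mathcal U$ on $B\times\mathcal M$. The bundles $\mathcal U_t$, $t\in\mathcal M$, carry a smooth family of unitary connections of curvature $-i\pi\beta\otimes\mathrm{Id}$ (see \cite{NS,AB}). Fix also a stable bundle $V$ of rank $2$ and degree $2$, and let
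$$I=\pi_!(K_B\otimes V^*\otimes\mathcal U)\in K(\mathcal M),$$
where $\pi_!$ is the direct image along $B$. By the Riemann--Roch theorem, $I$ has rank $r=4e-6$.

\begin{lema}\label{hecke}
The class $c_{r+1}(I)$ is non-zero in $H^*(\mathcal M,\mathbb Q)$.
\end{lema}
\begin{pf}
Represent $I$ by a morphism $\varphi:F_0\to F_1$ of vector bundles whose cokernel at $t$ is $H^1(B,K_B\otimes V^*\otimes\mathcal U_t)=\operatorname{Hom}(\mathcal U_t,V)^*$. Let $Y$ be the locus where $\varphi$ is not surjective. Each of its components has codimension at most $r+1$, that is dimension at least $2$.

By stability, line bundle quotients of $\mathcal U_t$ have degree at least $1$, while invertible subsheaves of $V$ have degree at most $0$. A non-zero map $\mathcal U_t\to V$ is therefore injective, with cokernel of length one. Conversely, the kernel of a surjection from $V$ onto a sheaf of length one has degree $1$ and is stable. These kernels, the Hecke modifications of $V$, are parametrised by the surface $\mathbb P(V)$. So $Y$ is non-empty and has pure dimension $2$.

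By the Thom--Porteous formula \cite[theorem 14.4]{Fu}, $(-1)^{r+1}c_{r+1}(I)$ is the class of a positive cycle supported on $Y$. On a projective manifold such a class is non-zero.
\end{pf}

\begin{pf}[Proof of theorem \ref{t2}]
Let first $n=2$ and $M=B\times\Sigma$, with the form $\omega$ of lemma \ref{form}. Since $[v]$ is integral, there is a Hermitian line bundle $\mathcal L$ with curvature $-2\pi iv$. The bundles $W_t=\mathcal L\otimes\mathcal U_t$ all have curvature $-i\omega\otimes\mathrm{Id}$.

Suppose that $\sup|\nabla J|<c_n$ for some $J$ in $\JJ$. By proposition \ref{van} the operators $\db+\db^*$ on $\Omega^{n,\mathrm{even}}(W_t)$ are all surjective. Their kernels then form a vector bundle $\mathcal E$ on $\mathcal M$. These operators have the symbol of the Dolbeault operator twisted by $K_M\otimes W_t$, and $\hat A(M)=1$. The index theorem for families \cite{AS} and lemma \ref{form} give
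\begin{align*}
\ch\mathcal E&=\int_{B\times\Sigma}\exp\big(\tfrac12c_1(K_M)+[v]\big)\ch\mathcal U\\
&=\int_B\exp\big((e-1)[\beta]\big)\ch\mathcal U\int_\Sigma\exp\big(2[\tau]+\alpha-2[\beta]\big).
\end{align*}
The integral over $\Sigma$ equals $2+\frac12(4-8)[\beta]=2-2[\beta]=\ch V^*$. By the Grothendieck--Riemann--Roch theorem, $\ch\mathcal E=\ch I$. So $\mathcal E$ is a vector bundle of rank $r$, and $c_{r+1}(\mathcal E)\neq0$ by lemma \ref{hecke}. This is impossible.

For $n>2$, multiply $M$ by $n-2$ tori of area $2\pi$, and tensor $\mathcal L$ with line bundles of degree one on them. The formula for $\ch\mathcal E$ is unchanged, and again $\sup|\nabla J|\ge c_n$ for all $J$ in $\JJ$.
\end{pf}

\section{Proof of theorem \ref{t3}}
In this section $J$ is critical and $H$ is the Hessian of $E_2$ at $J$. Variations of $J$ are sections of the bundle $\mathcal S$ of symmetric endomorphisms anticommuting with $J$. In a Darboux chart they are complex symmetric matrices $\dot Z$, and composition with $J$ becomes multiplication by $i$.

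The principal symbol of $H$ degenerates along the complexified Hamiltonian directions; see the remark attributed to Donaldson in \cite{Ev}. We show that the sign of $H$ in these directions is governed by $3P-10Q$. For data $(u,\Theta)$ as in section 3, with no condition on the size of $u$, let $\dot Z_k$ be the variation $Z^k-Z$.

\begin{lema}\label{hess}
We have
$$\lim_{k\to\infty}H(\dot Z_k)\ge\int\av(u^2)\,\big(3P(X)-10Q(X)\big),$$
and for each $u$ equality holds with a suitable choice of $\Theta$.
\end{lema}
\begin{pf}
For small $t$, the structure $Z+t\dot Z_k$ is the corrugation with data $(tu,t\Theta)$. Since $J$ is critical, $H(\dot Z_k)$ is the second derivative of its energy at $t=0$. By (\ref{avg}), (\ref{main}) and remark \ref{unif}, this converges to $\int\phi''(0)$, where
$$\phi(t)=\av\Big(\frac{|A|^2+|N_1+tT_1|^2}{w}+\frac{|N_2+tT_2|^2}{w^2}\Big),\qquad w=1+tu.$$
As $\av T_1=\av T_2=0$ and $\av w=1$, the Cauchy--Schwarz inequality gives
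\begin{align*}
\phi(t)&\ge|A|^2\av(1/w)+|N_1|^2+\frac{|N_2|^2}{\av(w^2)}\\
&=\phi(0)+t^2\av(u^2)\big(|A|^2-|N_2|^2\big)+O(t^3).
\end{align*}
The inequality now follows from lemma \ref{alg}, (i). For equality take $S=u(S_1+2S_2)$. The coefficients of $|N_1|^2$ and $|N_2|^2$ under the mean are then $w$ and
$$(1+2tu)^2/(1+tu)^2=1+2tu-t^2u^2+O(t^3),$$
so the two sides agree to second order.
\end{pf}

\begin{pro}\label{crit}
(i) If $3P(X)<10Q(X)$ for some unit vector $X$ in $T^{0,1}M$, the index of $J$ is infinite. \\
(ii) If $3P(X)>10Q(X)$ for every unit vector $X$ in $T^{0,1}M$, the index of $J$ is finite.
\end{pro}
\begin{pf}
(i) Choose a Darboux chart in which $dy_1$ corresponds to $X$. Then $3P<10Q$ on an open set. Take $u=\chi\cos2\pi s$, with $\chi\ne0$ supported in any small ball in this set. Lemma \ref{hess} gives a variation supported in that ball on which $H$ is negative. Variations with disjoint supports are $H$-orthogonal, so the index is infinite.

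(ii) For a real function $f$, let $\DD f$ be the Lie derivative of $J$ along the Hamiltonian vector field of $f$. Since $E_2$ is invariant under symplectomorphisms and $J$ is critical, $\DD f$ lies in the kernel of $H$. The flow of a Hamiltonian $f(y_1)$ changes $Z$ by a real multiple of $f''\,\xi\otimes\xi$. Hence the second order operator
$$\DD_c(f_1,f_2)=\DD f_1+J\DD f_2$$
has injective symbol, with image $\mathbb C\,\xi\otimes\xi$. Every variation can therefore be written as $\DD f_1+J\DD f+\zeta$ with $\DD_c^*\zeta=0$. It suffices to show that the form
$$\tilde H(f,\zeta)=H(J\DD f+\zeta)+\big\langle(1+\Delta)^{-1}\DD_c^*\zeta,\DD_c^*\zeta\big\rangle$$
has finite index on $C^\infty(M)\oplus\Gamma(\mathcal S)$.

We first determine its orders. By (\ref{coord}), $H(\zeta)=2\|\mathcal T\zeta\|^2+\langle\mathcal B\zeta,\zeta\rangle$, where $\mathcal T$ is a first order operator with symbol $S\mapsto\xi\wedge S$, and $\mathcal B$ is self-adjoint of order at most one. The operator $\mathcal TJ\DD$ has order at most two, since $\xi\wedge(\xi\otimes\xi)=0$. The operator $(J\DD)^*\mathcal BJ\DD$ has order at most five. It is real, scalar and self-adjoint, so its order is even, hence at most four. Thus $\tilde H$ is given by a self-adjoint matrix of operators of orders at most
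$$\begin{pmatrix}4&3\\3&2\end{pmatrix}.$$
Its principal symbol with respect to these orders is a Hermitian form in $(a,b)\in\mathbb C\oplus(\mathcal S\otimes_{\mathbb R}\mathbb C)$. We claim that it is positive definite at every non-zero covector, which we may take to be $dy_1$.

For $a=0$ and $b\ne0$ it is positive, because the kernel of the symbol of $\mathcal T$ is the image of the symbol of $\DD_c$. For $a\ne0$ we may assume $a=1$. The second term of $\tilde H$ has non-negative symbol, so we need only consider the symbol $\varsigma$ of the first term. Extend $b$ to a local section, take a cut-off function $\chi$, and put
$$f_k=(2\pi k)^{-2}\chi\cos(2\pi ky_1),\qquad\zeta_k=(2\pi k)^{-1}\chi\operatorname{Re}\big(b\,e^{2\pi iky_1}\big),$$
the real part being taken in $\mathcal S\otimes_{\mathbb R}\mathbb C$. Then $H(J\DD f_k+\zeta_k)$ tends to $\frac12\int\chi^2\varsigma(1,b)$. On the other hand $J\DD f_k+\zeta_k$ is a variation of the form $\dot Z_k$, up to a term $k^{-2}\Theta'(ky_1,z)$, with $u=\pm|\xi|^2\chi\cos2\pi s$. Since $\chi$ is arbitrary, lemma \ref{hess} and remark \ref{unif} give
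$$\varsigma(1,b)\ge|\xi|^4\big(3P(X)-10Q(X)\big)>0.$$
This proves the claim.

Substitute $f=(1+\Delta)^{-1}f'$ and $\zeta=(1+\nabla^*\nabla)^{-1/2}\zeta'$, using any metric connection on $\mathcal S$. Then $\tilde H$ becomes the form of a self-adjoint pseudodifferential operator of order zero with positive definite principal symbol. Such an operator is the sum of a positive invertible operator and a compact one, so $\tilde H$ has finite index.
\end{pf}

\begin{pf}[Proof of theorem \ref{t3}]
Part (i) follows from lemma \ref{alg}, (iii) and proposition \ref{crit}, (i).

In (ii) the manifold is a compact quotient of $Sp(m,1)/(Sp(m)\times U(1))$. With the non-integrable structure of Eells and Salamon and a suitable radius of the fibres, it is almost K\"ahler of class $\mathcal{AK}_2$ \cite{AGI}, hence critical. The isotropy representation on $T^{0,1}$ is $\mathbb C^{2m}\oplus\mathbb C$. Here $Sp(m)$ acts on the first summand in the standard way, and $U(1)$ acts with weights $1$ and $-2$, up to a common sign.

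Let $\Omega$ be the standard complex symplectic form on $\mathbb C^{2m}$ and $\ell$ a unit linear form on $\mathbb C$. The invariant trilinear forms are spanned by $\ell(X)\Omega(Y,U)$ and its cyclic permutations. By (\ref{sym}), up to a non-zero factor,
$$N(X,Y,U)=2\ell(X)\Omega(Y,U)-\ell(Y)\Omega(U,X)-\ell(U)\Omega(X,Y).$$
Let $X$ be a unit vector whose components in $\mathbb C$ and $\mathbb C^{2m}$ have norms $a$ and $b$. Then $P(X)=8ma^2+2b^2>0$ and $Q(X)=9a^2b^2$. By the Cauchy--Schwarz inequality,
$$3P(X)=6(4ma^2+b^2)(b^2+a^2)\ge6(2\sqrt m+1)^2a^2b^2.$$
For $m\ge3$ we have $6(2\sqrt m+1)^2>90$. Hence $3P(X)>10Q(X)$ for all unit vectors $X$, and proposition \ref{crit}, (ii) applies.
\end{pf}

\begin{thebibliography}{99}
\bibitem{AGI} B. Alexandrov, G. Grantcharov, S. Ivanov, {\it Curvature properties of twistor spaces of quaternionic K\"ahler manifolds}, J. Geom. 62 (1998), 1--12.
\bibitem{AD} V. Apostolov, T. Dr\u aghici, {\it The curvature and the integrability of almost-K\"ahler manifolds: a survey}, Fields Inst. Commun. 35 (2003), 25--53; arXiv:math/0302152.
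\bibitem{AB} M. F. Atiyah, R. Bott, {\it The Yang--Mills equations over Riemann surfaces}, Philos. Trans. Roy. Soc. London A 308 (1983), 523--615.
\bibitem{AS} M. F. Atiyah, I. M. Singer, {\it The index of elliptic operators IV}, Ann. of Math. 93 (1971), 119--138.
\bibitem{Ba} A. Banyaga, {\it Sur la structure du groupe des diff\'eomorphismes qui pr\'eservent une forme symplectique}, Comment. Math. Helv. 53 (1978), 174--227.
\bibitem{BI} D. E. Blair, S. Ianu\c s, {\it Critical associated metrics on symplectic manifolds}, Contemp. Math. 51 (1986), 23--29.
\bibitem{CW} J. Cirici, S. O. Wilson, {\it Topological and geometric aspects of almost K\"ahler manifolds via harmonic theory}, Selecta Math. 26 (2020), article 35.
\bibitem{DM} J. Davidov, O. Mu\v skarov, {\it Twistor spaces with Hermitian Ricci tensor}, Proc. Amer. Math. Soc. 109 (1990), 1115--1120.
\bibitem{EE} C. J. Earle, J. Eells, {\it A fibre bundle description of Teichm\"uller theory}, J. Differential Geom. 3 (1969), 19--43.
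\bibitem{Ev} J. D. Evans, {\it The infimum of the Nijenhuis energy}, Math. Res. Lett. 19 (2012), 383--388; arXiv:1109.4854.
\bibitem{Fu} W. Fulton, {\it Intersection theory}, second edition, Springer, 1998.
\bibitem{Go} S. I. Goldberg, {\it Integrability of almost Kaehler manifolds}, Proc. Amer. Math. Soc. 21 (1969), 96--100.
\bibitem{Gr} M. Gromov, {\it Partial differential relations}, Springer, 1986.
\bibitem{HTZ} T. Huang, Q. Tan, P. Zhang, {\it $L^2$-Hodge theory on complete almost K\"ahler manifolds and the Hopf conjecture}, arXiv:2302.14032.
\bibitem{KM} D. Kotschick, S. Morita, {\it Signatures of foliated surface bundles and the symplectomorphism groups of surfaces}, Topology 44 (2005), 131--149.
\bibitem{LW} H.-V. L\^e, G. Wang, {\it Anti-complexified Ricci flow on compact symplectic manifolds}, J. Reine Angew. Math. 530 (2001), 17--31.
\bibitem{Na} P.-A. Nagy, {\it The structure of $\mathcal{AK}_2$-manifolds}, arXiv:math/0301228.
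\bibitem{NS} M. S. Narasimhan, C. S. Seshadri, {\it Stable and unitary vector bundles on a compact Riemann surface}, Ann. of Math. 82 (1965), 540--567.
\bibitem{Se} K. Sekigawa, {\it On some compact Einstein almost K\"ahler manifolds}, J. Math. Soc. Japan 39 (1987), 677--684.
\end{thebibliography}
\end{document}
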